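# Splicing along several tori and the LMO invariant of graph homology spheres

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Manifolds are oriented, and homeomorphisms preserve orientation. Let $Z$ be the LMO invariant [LMO] of rational homology 3-spheres ($\mathbb Q$HS), normalized as in [BL, MM]. A *graph homology sphere* is an integral homology sphere that is a graph manifold; connected sums and $S^3$ are allowed. A *singularity link* is the link of a normal complex surface singularity.

**Previous results.** Bar-Natan and Lawrence [BL] proved that $Z$ distinguishes Seifert fibered integral homology spheres from one another, although it does not distinguish lens spaces. Massuyeau and Moussard [MM] computed $Z$ for a splice along one torus. They proposed using this to compute $Z$ for graph manifolds and to decide whether $Z$ distinguishes graph homology spheres.

Quantum invariants of plumbed manifolds have since been studied extensively, for instance in [GKS, Mu]. To my knowledge, the Seifert case remains the best result on the separation question.

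**New results.** Theorem 3 in §2 extends the splicing formula to any number of tori and gives a closed formula for plumbed manifolds. That extension is a direct application of the calculus of [BL]. The main results are the following two consequences.

**Theorem 1.** *Let $M$ be an integral homology sphere that is a singularity link, or a connected sum of such links. If $M'$ is any graph homology sphere with $Z(M')=Z(M)$, then $M'\cong M$.*

By reversing orientations, the same holds for $-M$. Every Seifert homology sphere is a singularity link up to orientation, so Theorem 1 contains the separation theorem of [BL]. It allows any number of Seifert pieces.

**Theorem 2.** *The LMO invariant is finite-to-one on the set of all graph homology spheres. On this set it determines the number of prime summands and the number of Seifert pieces. The $\mathfrak{sl}_2$ weight system suffices for these statements.*

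Only the $\mathfrak{sl}_N$ specializations of $Z$ are used. These are the perturbative invariants [KLO], which for integral homology spheres are determined by the Witten–Reshetikhin–Turaev invariants [HL]. Both theorems therefore also hold for these quantum invariants.

I do not prove injectivity on graph homology spheres with indefinite plumbings. For those, I obtain only Theorem 2.

**Method.** Borel summation turns the $\mathfrak{sl}_N$ specialization into the distribution of a quadratic form in independent random matrices (§3). The moments of this distribution determine certain sums of iterated residues (§§4–5). For large $N$, an arithmetic argument isolates the residues in which just one eigenvalue of each matrix goes to infinity. These residues determine the splice diagram (§6). Matrix integrals of this kind were used for Seifert manifolds by Mariño [Ma].

## 2. The splicing formula

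We use the notation of [BL, MM]. Thus $\theta$ is the theta graph, $\Omega_x$ is the wheels element with legs colored $x$, and $\omega=\langle\Omega,\Omega\rangle$. For a symmetric matrix $Q$ indexed by colors, put
$$[Q]=\tfrac12\sum_{x,y}Q_{xy}\cdot(\text{strut from $x$ to $y$}).$$
For a framed link $L$ in a $\mathbb Q$HS, with linking matrix $\Lambda$, write its wheeled Kontsevich–LMO invariant as
$$Y(L)\exp\big([\Lambda]-\theta\operatorname{tr}\Lambda/48\big),$$
where $Y(L)$ has no struts. We use four facts from [BL, §§3–4], in the form valid for links in a $\mathbb Q$HS [MM, §§3, 6].

* **(F1)** $Y(\text{unknot})=\omega^{-1}\Omega$ and $Y(\text{Hopf link})=\omega^{-1}$.
* **(F2)** For a connected sum along a component $x$, we have $Y(L\#_xL')=\omega\,\Omega_x^{-1}Y(L)Y(L')$.
* **(F3)** If $\Lambda$ is invertible, surgery on $L$ has LMO invariant $e^{\theta(3\operatorname{sign}\Lambda-\operatorname{tr}\Lambda)/48}\big\langle e^{-[\Lambda^{-1}]},Y(L)\prod_x\Omega_x\big\rangle$.
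* **(F4)** For a scalar $\alpha$, we have $\partial_{\exp[\alpha]}\Omega=e^{\alpha\theta/48}\Omega$.

Take a finite forest with a framed link $L_i$ in a $\mathbb Q$HS $N_i$ at each vertex. For each edge $ij$, positively clasp a component of $L_i$ with a component of $L_j$. Let $M$ be the result of surgery on this link in $\#_iN_i$, and let $\Lambda$ be its linking matrix.

Every decomposition of a $\mathbb Q$HS along disjoint tori has such a presentation. Indeed, the dual graph is a tree, each piece is a link exterior in a $\mathbb Q$HS, and each gluing is realized by a chain of clasped unknots [MM, §2].

If every $L_i$ is an unknot in $S^3$, the presentation is a *plumbing*. Its *nodes* are the vertices of valency at least 3. Deleting the nodes leaves *chains*, and a chain containing a leaf is a *leg*. Let $C$ be the block of $\Lambda$ on the chains. Let $A_v$ list the absolute determinants of the legs at a node $v$.

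**Theorem 3.** *Suppose $\Lambda$ is invertible. Let $e$ be the number of edges and $\delta_x$ the number of clasps on the component $x$. Then*
$$Z(M)=\omega^{e}\exp\Big(\frac{3\operatorname{sign}\Lambda-\operatorname{tr}\Lambda}{48}\,\theta\Big)\Big\langle \exp(-[\Lambda^{-1}]),\ \prod_iY(L_i)\prod_x\Omega_x^{1-\delta_x}\Big\rangle .\tag{1}$$
*Suppose moreover that the presentation is a plumbing with $c$ components, each containing a node, and that $C$ is invertible. Let $B$ be the Schur complement of $C$ in $\Lambda$, a matrix indexed by the nodes. Then*
$$Z(M)=\omega^{-c}e^{\kappa\theta}\Big\langle \exp(-[B^{-1}]),\ \prod_{v}\Omega_v^{2-\delta_v}\prod_{a\in A_v}\Omega_{v/a}\Big\rangle,\tag{2}$$
*where $48\kappa=3\operatorname{sign}\Lambda-\operatorname{tr}\Lambda-\sum_{\text{leaves }\ell}(C^{-1})_{\ell\ell}$.*

The formula of [MM] is the case of (1) in which the forest is a path with a knot at each end.

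*Proof.* A clasp between $x$ and $y$ consists of two connected sums with a Hopf link. By (F1) and (F2) it multiplies $Y$ by $\omega\Omega_x^{-1}\Omega_y^{-1}$. Now (F3) gives (1).

For a plumbing, the powers of $\omega$ and $\Omega$ in (1) combine to $\omega^{-c}\prod_x\Omega_x^{2-\delta_x}$. Block inversion gives
$$\Lambda^{-1}=TB^{-1}T^{\mathsf T}+(0\oplus C^{-1}),\qquad T=\begin{pmatrix}I\\-C^{-1}\Lambda_{\rm chains,nodes}\end{pmatrix}.$$
Different leaves lie in different blocks of $C$. By (F4), the second summand therefore contributes $\exp(-\theta\sum_\ell(C^{-1})_{\ell\ell}/48)$.

The entry of the inverse of a chain matrix joining its two ends is $\pm1/\det$. So $T$ substitutes $\pm v/a$ for the leaf of a leg of determinant $\pm a$ at $v$. Since $\Omega$ is even, (2) follows. ∎

### Normal forms

We use the following classification results [Ne, EN].

* Every graph homology sphere is given by a plumbing forest with $\det\Lambda=\pm1$ and all chain weights at most $-2$.
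* Its $c$ components correspond to the prime summands, and its $r$ nodes to the Seifert pieces. Each component contains a node.
* The members of each $A_v$ are pairwise coprime and at least 2.
* For a connected sum of singularity links, $\Lambda$ is negative definite.

Since $C$ is negative definite, $\Lambda$ is negative definite exactly when $B$ is. For $v\neq w$, we have $B_{vw}\ne0$ exactly when $v$ and $w$ are joined by a possibly empty chain. In that case $1/|B_{vw}|$ is the absolute determinant of the chain. This defines the *node forest*, in which $v$ has valency $d_v=\delta_v-|A_v|$.

Put
$$\chi_v=\delta_v-2-\sum_{a\in A_v}\frac1a.$$
This is minus the Euler characteristic of the base orbifold at $v$. By coprimality that orbifold is hyperbolic, so $\chi_v\ge1/42$, unless the component of $v$ is a *Poincaré summand* $\pm\Sigma(2,3,5)$. The two orientations of this summand correspond to the two values $B_{vv}=\pm1/30$.

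**Lemma 4.** *If $\Lambda$ is negative definite, then $M$ is determined by the sets $A_v$ and by $B$ up to conjugation by a diagonal matrix of signs.*

*Proof.* Each summand is determined by its splice diagram [EN; NW, §1 and Appendix]. The weights of that diagram at $v$ are the absolute determinants of the branches of the plumbing at $v$.

For legs these are the members of $A_v$. For a branch with node set $S$, the weight is $|\det B_{S\times S}|$ times the absolute determinants of the chains in the branch. All of these are given by the data. ∎

## 3. Borel summation and the proof of Theorem 2

Let $\mathfrak g_N$ be the space of traceless Hermitian $N\times N$ matrices, with $(X,Y)=\operatorname{tr}XY$. For $X$ with eigenvalues $x_i$, put
$$D(X)=\prod_{i<j}\frac{\sinh(x_i-x_j)}{x_i-x_j},\qquad F_v(X)=D(X)^{2-\delta_v}\prod_{a\in A_v}D(X/a).$$
On $\mathfrak g_N^r$ put $F(X)=\prod_vF_v(X_v)>0$ and $B(X)=\sum_{v,w}B_{vw}(X_v,X_w)$.

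The graded $\mathfrak{sl}_N$ weight system $W_N$ is multiplicative. It sends $\Omega$ to $D(X/2)$, and gluing of legs to differentiation. After rescaling the grading variable $h$ by a fixed nonzero real number, (2) gives
$$W_NZ(M)=W_N(\omega)^{-c}e^{\kappa_Nh}P_N(h),\qquad P_N(h)=\Big(e^{\frac h2\sum(B^{-1})_{vw}(\partial_v,\partial_w)}F\Big)(0),\tag{3}$$
with $\kappa_N$ real.

For $N=2$, the function $D(X/2)$ is the average of $e^{(X,Y)}$ over $Y$ in a sphere. Hence $W_2(\omega)=\sinh(\beta h)/(\beta h)$ for some real $\beta\neq0$.

Write $h=i\zeta^2$. A holomorphic function $I$ on $|\arg\zeta|<\pi/3$ is the *sum* of a series $\sum a_jh^j$ if, for some $C$, all small $\zeta$ and all $m$,
$$\Big|I(\zeta)-\sum_{j<m}a_jh^j\Big|\le C^{m+1}m!\,|h|^m.$$
The sector in $h$ has opening greater than $\pi$, so sums are unique by Watson's theorem [Ha, Ch. VIII]. Summation respects addition, multiplication and convergent series.

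**Lemma 5.** *Let $q$ be a nondegenerate real quadratic form on $\mathbb R^d$. Let $G$ be holomorphic at the points $e^{i\vartheta}(X+iY)$ with $X,Y\in\mathbb R^d$, $|\vartheta|\le\pi/3$ and $|Y|\le\varepsilon$, and $O(e^{-\varepsilon|X|})$ there. Then $(e^{hq^{-1}(\partial)/2}G)(0)$ has the sum*
$$I(\zeta)=c_q\int_{\mathbb R^d}G(\zeta X)e^{iq(X)/2}dX,\qquad c_q=(2\pi)^{-d/2}|\det q|^{1/2}e^{-i\pi\operatorname{sign}(q)/4}.$$

*Proof.* Let $\vartheta=\arg\zeta$ and $G_\vartheta(X)=G(e^{i\vartheta}X)$. Shifting contours shows that the Fourier transform $\widehat G_\vartheta$ decays exponentially, uniformly in $\vartheta$. The Fresnel formula gives
$$I(\zeta)=(2\pi)^{-d}\int\widehat G_\vartheta(\xi)\,e^{-i|\zeta|^2q^{-1}(\xi)/2}d\xi .$$
Now expand the exponential, using $|e^{ix}-\sum_{j<m}(ix)^j/j!|\le|x|^m/m!$. ∎

For real $\zeta>0$ we have
$$I(\zeta)=c_q\,\zeta^{-d}\int G(X)e^{iq(X)/2\zeta^2}dX.\tag{4}$$
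In particular, $I$ has an asymptotic expansion in powers of $1/\zeta$ as $\zeta\to+\infty$.

If there is no Poincaré summand, Lemma 5 applies to $G=F$ and $q=B$. Indeed, the eigenvalues of $X_v+iY_v$ have imaginary parts at most $|Y_v|$ in absolute value. Their rotated differences $z$ therefore stay away from the poles $i\pi\mathbb Z\setminus\{0\}$. The corresponding factor of $F_v$ is at most a polynomial times $e^{-\chi_v|\operatorname{Re}z|}$.

In this case define a finite positive measure on $\mathbb R$:
$$\mu_N=\text{the image of }\ |\det B|^{(N^2-1)/2}F(X)\,dX\ \text{ under }X\mapsto B(X)/2.$$
Primes will denote the data of a second graph homology sphere $M'$.

**Proposition 6.** *Suppose $W_2Z(M)=W_2Z(M')$. Then $c=c'$, and $M,M'$ have the same number of Poincaré summands of each orientation. If there are no such summands and also $W_NZ(M)=W_NZ(M')$, then $r=r'$ and $\mu_N=\mu'_N$.*

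*Proof.* First consider $\pm\Sigma(2,3,5)$, with $N=2$ and $z=x_1-x_2$. Then $z^2F$ is a constant multiple of
$$\frac{4\sinh(z/2)\sinh(z/3)\sinh(z/5)}{\sinh z}=2\cosh(z/30)+\psi(z).$$
The even function $\psi$ satisfies the hypothesis of Lemma 5. It is negative on $\mathbb R$, since the left side is less than $e^{|z|/30}$. In polar coordinates, (3) gives
$$P_2=\text{const}\cdot h^{-1}(2e^{\pm h/30}+\Psi_\pm),$$
where $\Psi_\pm$ is a one-dimensional Gaussian series of $\psi$. By (4), its sum is asymptotic to a nonzero multiple of $\zeta^{-1}$.

Suppose $M$ has $m_+$ and $m_-$ summands of these two kinds. The sum of its series $P_2$ is
$$\text{const}\cdot\zeta^{-2(m_++m_-)}I(\zeta)\,(2e^{i\zeta^2/30}+\Psi_+)^{m_+}(2e^{-i\zeta^2/30}+\Psi_-)^{m_-},$$
where $I$ comes from the other summands. This function has no large real zeros, whereas $W_2(\omega)$ has infinitely many. Comparing (3) for $M$ and $M'$ gives $c=c'$.

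The sum of $e^{\kappa_2h}P_2$ is a finite combination of functions $e^{i\lambda\zeta^2}$, whose amplitudes have expansions in $1/\zeta$. These expansions are unique, because a nonzero trigonometric polynomial does not tend to zero. The extreme frequencies $\lambda$ differ by $(m_++m_-)/30$, and the ratio of their amplitudes has exact order $\zeta^{m_+-m_-}$. So $m_+$ and $m_-$ are determined.

Finally, suppose there are no Poincaré summands. By (3), $e^{i(\kappa_N-\kappa_N')\zeta^2}I(\zeta)=I'(\zeta)$. Let $\zeta\to+\infty$ in (4). Absolute values give $r=r'$. Phases then give $\kappa_N=\kappa'_N$ and equality of the phases of the two constants $c_q$.

Thus the Fourier transforms of $\mu_N$ and $\mu'_N$ agree on the positive axis. By conjugation they agree everywhere. ∎

**Proof of Theorem 2.** By Proposition 6 and multiplicativity of $Z$, we may cancel the Poincaré summands. Then $c$, $r$ and $\mu_2$ are determined. It remains to prove finiteness.

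Convexity of $\log(\sinh z/z)$ gives $D(X/a)\le D(X)^{1/a}$, so $F_v\le D^{-1/42}$. Since $|\det B|=1/|\det C|$, we obtain
$$0<\mu_2(\mathbb R)\le|\det C|^{-3/2}\Big(\int_{\mathfrak g_2}D^{-1/42}\Big)^r .$$
This bounds $|\det C|$. The absolute determinant of a nonempty chain exceeds its length and is at least the absolute value of each weight. Hence there are only finitely many possibilities for the plumbing, apart from its node weights.

Fix one of them. Under the probability measure proportional to $F\,dX$, the $X_v$ are independent and symmetric. The terms $|X_v|^2$ and $(X_v,X_w)$ of $B(X)$ are therefore uncorrelated, so
$$\operatorname{Var}B(X)\ge B_{vv}^2\operatorname{Var}|X_v|^2.$$
The left side is determined by $\mu_2$. This bounds each $B_{vv}$, and hence each node weight. ∎

## 4. A formal Gaussian integral determines sums of residues

Let $V$ be a Euclidean space. For $g$ holomorphic near $0\in V_{\mathbb C}$, put
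$$\langle g\rangle=(e^{\nabla^2/2t}g)(0)\in\mathbb C[[t^{-1}]].$$
In this section a *ball* is an open Hermitian ball centered at 0.

A *flag* is a sequence of real affine hyperplanes $H_1,\dots,H_m$, with equations $\lambda_i(z)=c_i-(n_i,z)$ and linearly independent normals $n_i$. We attach the following data to it:

* the point $o_i$ of $H_1\cap\dots\cap H_i$ nearest to 0, with $o_0=0$;
* the Gram–Schmidt orthonormalization $e_1,\dots,e_m$ of the normals;
* the Gram determinant $G_i$ of $n_1,\dots,n_i$.

The *coordinates* of the flag are
$$y_i=(e_i,o_m)=\lambda_i(o_{i-1})\sqrt{G_{i-1}/G_i}.\tag{5}$$
Its *word* is $(|y_1|,\dots,|y_m|)$, and its *sign* is $\prod_i\operatorname{sgn}y_i$.

Let $\mathcal H$ be a locally finite set of hyperplanes avoiding 0, each with a fixed equation. Call a meromorphic function $g$ on $V_{\mathbb C}$ *$\mathcal H$-simple* if on every ball it is a finite sum of terms $\phi/(\lambda_1\cdots\lambda_m)$. Here $\phi$ is holomorphic on the ball, and the $\lambda_i$ define a flag in $\mathcal H$.

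A flag in $\mathcal H$ is *clean* if $o_m$ lies on no other member of $\mathcal H$. For a clean flag, define a holomorphic germ on $\{n_1,\dots,n_m\}^\perp$ by
$$\operatorname{Res}g(z)=G_m^{-1/2}(\lambda_1\cdots\lambda_m\,g)(o_m+z).$$

**Proposition 7.** *Let $y\in\mathbb R_{>0}^r$. Suppose $g$ is $\mathcal H$-simple and every flag in $\mathcal H$ with word $y$ is clean. Put*
$$R_y(g)=\sum_{\text{flags with word }y}\operatorname{sign}(\text{flag})\,\langle\operatorname{Res}g\rangle .$$
*If $(V',\mathcal H',g')$ satisfies the same hypotheses and $\langle g\rangle=\langle g'\rangle$, then $R_y(g)=R_y(g')$.*

Step 1 below is a formal version of Schläfli's differential formula (compare [Ao]). Step 2 adapts the usual independence argument for iterated integrals (compare [DDMS]). It provides an algebraic substitute for Écalle's alien derivatives.

*Proof.* For a word $w$ in positive real letters, put $u(w)=\frac12\sum w_i^2$. The operator $d/dt+u$ is invertible on $\mathbb C((t^{-1/2}))$ for every constant $u\ne0$. Define $E(\emptyset)=1$ and, for a letter $a$,
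$$\Big(\frac d{dt}+u(wa)\Big)E(wa)=\frac a2\,t^{-1/2}E(w).\tag{6}$$
By the Leibniz rule and induction, the linear extension of $E$ takes shuffle products to products.

**Step 1: simple fractions.** We claim that for a flag of hyperplanes avoiding 0,
$$S:=\sqrt{G_m}\,t^{-m/2}\Big\langle\frac1{\lambda_1\cdots\lambda_m}\Big\rangle=\sum_{\text{reorderings}}\operatorname{sign}\cdot E(\text{word}).\tag{7}$$
Reorderings with a zero coordinate are omitted.

We may assume $\dim V=m$. Put $o=o_m$ and $f=1/\prod\lambda_i$. Since $f$ is homogeneous of degree $-m$ about $o$, we have $\operatorname{div}((z-o)f)=0$. Gaussian integration by parts gives $\langle|z|^2f\rangle=\langle(o,z)f\rangle$.

Write $o=\sum\xi_in_i$, so that $(o,z)=|o|^2-\sum\xi_i\lambda_i$. Since $dS/dt=-\frac12\sqrt{G_m}\,t^{-m/2}\langle|z|^2f\rangle$, we get
$$\Big(\frac d{dt}+\frac{|o|^2}2\Big)S=\frac12t^{-1/2}\sum_i\xi_i\sqrt{G_m/G^{(i)}}\;S^{(i)}.$$
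Here $G^{(i)}$ and $S^{(i)}$ are formed with $H_i$ omitted. The number $\xi_i\sqrt{G_m/G^{(i)}}$ is the last coordinate of any reordering ending in $H_i$. So (7) follows from (6) by induction.

**Step 2: deleting letters.** Fix $R>|y|$. For $\rho>0$, let $\mathcal A_\rho$ be the space of series $\sum_{j\ge0}a_jt^{-j/2}$ with finite norm
$$\sum_j|a_j|\,\rho^{j/2}/\Gamma(1+j/2).$$
It is a Banach algebra, because $\Gamma(1+a)\Gamma(1+b)\le\Gamma(1+a+b)$. Its generator $t^{-1/2}$ has spectral radius zero, so every element with nonzero constant term is invertible. Also $\|d/dt\|\le\rho$. Consequently
$$\mathbb K=\Big(\bigcap_{\rho<R^2/2}\mathcal A_\rho\Big)[t^{1/2}]$$
is a differential field.

Call a letter *small* if it is less than $R$, and *large* otherwise. We have three facts.

* If $\phi$ is holomorphic on the ball of radius $R$, then $\langle\phi\rangle\in\mathbb K$, by Cauchy's estimates.
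* If $w$ begins with a large letter, then $E(w)\in\mathbb K$, by the Neumann series in (6).
* If $a$ is small, then $E(a)=\sum_j(2j-1)!!\,a^{-2j-1}t^{-j-1/2}$ is not in $\mathbb K$.

The series $E(w)$, for words $w$ in small letters, are linearly independent over $\mathbb K$. Suppose not. Choose a relation $\sum c_wE(w)=0$ with least maximal word length, and then with fewest words of that length. Normalize $c_{w_0}=1$ for a longest word $w_0=w_1a$.

Apply $d/dt+u(w_0)$. The term $E(w_0)$ disappears, so by minimality every coefficient of the new relation vanishes:
$$\frac{dc_w}{dt}+(u(w_0)-u(w))c_w+\frac12t^{-1/2}\sum_b b\,c_{wb}=0 .$$
Taking $w=w_1b$ with $b\ne a$ gives $c_{w_1b}=0$. Taking $w=w_1$ then gives $c_{w_1}=-E(a)\notin\mathbb K$, a contradiction.

For a small letter $a$, let $\partial_a$ delete an initial $a$ from a word, and send words not beginning with $a$ to zero. This is a derivation of the shuffle algebra. By independence, the rule
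$$\partial_aE(w)=E(\partial_aw)\tag{8}$$
for words in small letters defines a $\mathbb K$-linear operator on their span.

In fact every $E(w)$ lies in this span and satisfies (8). To see this, write $w=w_1w_2$, where $w_1$ has only small letters and $w_2$ begins with a large letter. The shuffle of $w_1$ and $w_2$ is $w$ plus words with shorter small prefix. The assertion holds for this shuffle, because $E(w_2)\in\mathbb K$ and $\partial_aw_2=0$. Induction on the length of the small prefix proves it for $w$.

**Step 3: elementary terms.** On the ball of radius $R$, we claim that $g$ is a finite sum of terms
$$T(z)=\sqrt{G_m}\,\frac{\phi(\operatorname{pr}z)}{\lambda_1(z)\cdots\lambda_m(z)}.\tag{9}$$
Here the $\lambda_i$ define a flag in $\mathcal H$, the map $\operatorname{pr}$ is orthogonal projection to $\{n_1,\dots,n_m\}^\perp$, and $\phi$ is holomorphic on the ball of radius $R$ in that space.

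We treat $\phi/(\lambda_1\cdots\lambda_m)$, with $\phi$ holomorphic on the ball of radius $2^mR$, by induction on $m$. The case $m=0$ is trivial. Put $\rho=2^{m-1}R$ and $o=o_m$.

If $|o|\ge\rho$, then $\lambda_0=|o|^2-(o,z)=\sum\xi_i\lambda_i$ has no zero in the ball of radius $\rho$. Multiplying by $1=\sum\xi_i\lambda_i/\lambda_0$ reduces $m$.

If $|o|<\rho$, then on that ball $\phi(z)=\phi(o+\operatorname{pr}z)+\sum\lambda_i\phi_i$ with holomorphic $\phi_i$, by integration along the segment from $o+\operatorname{pr}z$ to $z$. The first summand gives a term (9), and the others reduce $m$. This proves the claim.

**Step 4: conclusion.** By (7), a term (9) has
$$\langle T\rangle=t^{m/2}\langle\phi\rangle\sum_{\text{reorderings}}\operatorname{sign}\cdot E(\text{word}),\qquad\langle\phi\rangle\in\mathbb K.$$
The operator $\partial_{y_r}\cdots\partial_{y_1}$ selects the reorderings that begin with a flag of word $y$, and deletes that prefix.

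Fix such an initial flag. Restrict the remaining equations to its intersection, taking $o_r$ as origin. By cleanness they do not vanish there. Their Gram determinant is $G_m/G_r$, and their coordinates are the remaining coordinates of the reordering. By (7) again, this initial flag contributes $t^{r/2}\operatorname{sign}\cdot\langle\operatorname{Res}T\rangle$.

A flag of word $y$ that is not contained in the denominator of $T$ has $\operatorname{Res}T=0$. All the points $o_r$ lie in the ball of radius $R$. Summing over $T$ therefore gives
$$\partial_{y_r}\cdots\partial_{y_1}\langle g\rangle=t^{r/2}R_y(g).$$
The left side depends only on the series $\langle g\rangle$. ∎

## 5. The Laplace transform of the eigenvalue density

In this section $\Lambda$ is negative definite and there is no Poincaré summand. **From now on we replace $B$ by $-B$**, so that $B$ is positive definite, and we reflect $\mu_N$ accordingly.

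Fix a common multiple $P$ of all leg determinants under consideration, and put $\mathcal K=\frac2P\mathbb Z_{\ge0}$. Define
$$\varphi_v(T)=(1-T^2)^{2-\delta_v}\prod_{a\in A_v}(1-T^{2/a}),$$
$$f_v(z)=(2\sinh z)^{2-\delta_v}\prod_{a\in A_v}2\sinh(z/a)=e^{-\chi_vz}\varphi_v(e^{-z}).$$
Then $f_v(-z)=(-1)^{d_v}f_v(z)$. On each horizontal line with $0<|\operatorname{Im}z|<1$, we have $f_v(z)=O(e^{-\chi_v|\operatorname{Re}z|})$.

Let $\mathfrak t_N=\{x\in\mathbb R^N:\sum x_i=0\}$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Put
$$f_v^{(N)}(x)=\prod_{i<j}f_v(x_i-x_j)=\text{const}\cdot\Delta(x)^{2-d_v}F_v(x).$$
This function may have poles on the walls $x_i=x_j$. We therefore let $\int^*$ denote the average of the integrals over the $N!$ contours $\mathfrak t_N+i\eta$, with one small $\eta$ in each open Weyl chamber. By Cauchy's theorem, the choice of $\eta$ within a chamber is irrelevant.

**Lemma 8.** *Let $Q_v$ be symmetric entire functions such that each $F_vQ_v$ decays exponentially on a tube around $\mathfrak t_N$. As formal series in $1/t$,*
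$$\int^*_{\mathfrak t_N^r}\prod_v(f_v^{(N)}Q_v)(x_v)\,e^{B(x)/2t}dx=\gamma\,t^{-(r-c)\binom N2}\int_{\mathfrak g_N^r}F(X)\prod_vQ_v(X_v)\,e^{B(X)/2t}dX.$$
*The constant $\gamma\ne0$ does not depend on the $Q_v$.*

*Proof.* Apply Weyl's integration formula on the right. The nodes form a forest, so the average over unitary conjugations factors over its $r-c$ edges. By Harish-Chandra's formula [HC], the edge $vw$ contributes a nonzero constant times
$$\frac{t^{\binom N2}}{\Delta(x_v)\Delta(x_w)}\sum_{\tau\in S_N}\operatorname{sgn}(\tau)\,e^{B_{vw}(\tau x_v,x_w)/t}.$$
Each coefficient of this series is a polynomial, so we may shift every $x_v$ by a small regular $i\eta$.

The product of the alternating sums over all edges equals
$$(N!)^{-c}\sum_{(\tau_v)\in S_N^r}\prod_v\operatorname{sgn}(\tau_v)^{d_v}\prod_{\text{edges }vw}e^{B_{vw}(\tau_vx_v,\tau_wx_w)/t}.$$
Substitute $x_v\mapsto\tau_v^{-1}x_v$ in each term. The signs cancel against those of $f_v^{(N)}$, and the sum over $(\tau_v)$ becomes the sum over contours. ∎

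Give $V=\mathfrak t_N^r$ the squared norm $\sum(B^{-1})_{vw}(p_v,p_w)$. Near 0, define
$$g_v(p)=\int^*_{\mathfrak t_N}f_v^{(N)}(x)e^{(p,x)}dx,\qquad g(p)=\prod_vg_v(p_v).$$
Since $\langle e^{\sum(p_v,x_v)}\rangle=e^{B(x)/2t}$, Lemma 8 gives
$$\langle g\rangle=\text{const}\cdot t^{-(r-c)\binom N2}\int e^{u/t}d\mu_N(u),\tag{10}$$
with a nonzero constant.

For $J\subset\{1,\dots,N\}$ write $p(J)=\sum_{j\in J}p_j$. Let $\mathcal H_N$ consist of the hyperplanes with equations
$$\lambda=\chi_v|J|(N-|J|)+k-p_v(J),\qquad 0<|J|<N,\quad k\in\mathcal K.\tag{11}$$
The inner product of the normals for $(v,J)$ and $(w,J')$ is
$$B_{vw}\big(|J\cap J'|-|J||J'|/N\big).\tag{12}$$

**Lemma 9.** *The function $g$ extends meromorphically and is $\mathcal H_N$-simple.*

*Proof.* It suffices to treat one $g_v$ and one contour $x=\xi+i\eta$. Split the integral into Weyl chambers for $\xi$. Up to a permutation and a sign, we may take $\xi_1\ge\dots\ge\xi_N$.

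Put $\ell_j=\xi_j-\xi_{j+1}$ and $z_j=e^{-2\ell_j/P}$. The integrand is
$$e^{i(p,\eta)}\exp\Big(-\sum_j\ell_j\big(\chi_vj(N-j)-p(\{1,\dots,j\})\big)\Big)\,\Theta(z_1,\dots,z_{N-1}).$$
The function $\Theta$ is smooth on $[0,1]^{N-1}$, because $\eta$ is regular and small.

Apply Taylor's formula with remainder, to a high order, in each $z_j$. Integrating a monomial in $z_j$ gives a factor $1/\lambda$ as in (11), with $J=\{1,\dots,j\}$. The integrals in the remainder variables are holomorphic on any prescribed ball, once the order is large enough. Each term has at most one denominator for each $j$, so its normals are independent. ∎

Put $n=N-1$, and identify $\mathfrak t_n$ with $\{p\in\mathfrak t_N:p_1=0\}$. Define symmetric entire functions $q_{v,k}$ on $\mathfrak t_n$ by
$$\prod_{j=1}^n\varphi_v(Te^{x_j})=\sum_{k\in\mathcal K}q_{v,k}(x)T^k .\tag{13}$$

**Lemma 10.** *Fix $k\in\mathcal K$ and $s=\pm1$, and let $N$ be odd and sufficiently large. Among the hyperplanes (11) for $v$, the point*
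$$p^0=s(n\chi_v+k)(1,-1/n,\dots,-1/n)$$
*lies only on the one with equation $\lambda=n\chi_v+k-sp_1$. For small $p\in\mathfrak t_n\otimes\mathbb C$,*
$$(\lambda g_v)(p^0+p)=C_N\int^*_{\mathfrak t_n}f_v^{(n)}(x)\,q_{v,k}(sx)\,e^{(p,x)}dx,$$
*where $C_N>0$ depends only on $N$.*

*Proof.* Negating all variables multiplies $f_v^{(N)}$ and $f_v^{(n)}$ by the same sign, since $n$ is even. So we may take $s=1$.

If $1\notin J$, then $p^0(J)<0$. If $1\in J$, then $p^0(J)=(\chi_v+k/n)(N-|J|)$. For $|J|\ge2$ and large $n$, this is less than $\chi_v|J|(N-|J|)$. This proves the first assertion.

On $\mathfrak t_N$ use coordinates $(z,x)$. Here $z$ is the first entry minus the mean of the others, and $x\in\mathfrak t_n$ consists of the others minus their mean. The integrand of $g_v$ becomes
$$f_v^{(n)}(x)\,e^{(p,x)}\,e^{p_1z}\prod_jf_v(z-x_j),$$
where $p$ now denotes the $\mathfrak t_n$-component of the argument.

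Let $m=\max_j\operatorname{Re}x_j\ge0$. On each contour we have
$$f_v^{(n)}(x)=O(e^{-\chi_v(n-1)m}),\qquad \prod_jf_v(z-x_j)=O(e^{-n\chi_v|\operatorname{Re}z|}),\qquad q_{v,l}(x)=O(e^{lm}).$$
Choose $K\in\mathcal K$ with $k<K<\chi_v(n-1)$. For $\operatorname{Re}z\ge0$,
$$\prod_jf_v(z-x_j)=\sum_{l<K}q_{v,l}(x)e^{-(n\chi_v+l)z}+O\big(e^{Km-(n\chi_v+K)\operatorname{Re}z}\big).$$
For $\operatorname{Re}z\ge m+1$ this follows from convergence of (13). For smaller $\operatorname{Re}z$, every term separately satisfies the bound.

The remainder and the region $\operatorname{Re}z\le0$ thus contribute functions holomorphic for $-\varepsilon<\operatorname{Re}p_1<n\chi_v+K$ and small $p$. Integrating the term $l=k$ in $z$ gives the stated pole. Finally, the $N!$ chambers for $\eta$ induce each of the $n!$ chambers equally often. ∎

## 6. Proof of Theorem 1

By Proposition 6 we may cancel all Poincaré summands. Then $c=c'$, $r=r'$, and $\mu_N=\mu'_N$ for all $N$. We may assume $r\geq1$.

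The support of $\mu_2=\mu_2'$ is a half-line, so $B'$ is definite with the same sign as $B$. Thus §5 applies to both manifolds. By (10),
$$\langle g\rangle\text{ is a nonzero constant multiple of }\langle g'\rangle\quad\text{for every }N.\tag{14}$$

### 6.1. A minimal word

A *frame* $\sigma$ is an ordering of the nodes together with signs $s_v=\pm1$. Put $B^s=(s_vs_wB_{vw})$. Let $U_\sigma$ be the matrix that is lower triangular for this ordering, has positive diagonal, and satisfies
$$U_\sigma B^sU_\sigma^{\mathsf T}=I.$$
Its rows are indexed by $1,\dots,r$ and its columns by nodes.

Write $\chi=(\chi_v)$. Then $U_\sigma\chi$ is the coordinate vector of the flag of hyperplanes $\chi_v-s_vp_v=0$ in $\mathbb R^r$ with metric $B^{-1}$.

Let $\alpha$ be the lexicographically least word of such a flag, over all frames of both $M$ and $M'$. The situation is now symmetric, so we may assume that $M$ attains it.

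**Lemma 11.** *For a frame of either manifold, suppose that the first $i-1$ letters of its word agree with those of $\alpha$. Then $(U_\sigma\chi)_i\ge\alpha_i>0$.*

*Proof.* We show by induction that $o_{i-1}$ lies in the relative interior of the corresponding face of the box $\{|p_v|\le\chi_v\}$. This holds for $o_0=0$.

Given this, the $i$-th coordinate is positive by (5), and it is at least $\alpha_i$ by minimality. Applying this to a minimizing frame gives $\alpha_i>0$.

If equality holds, then $H_i$ cuts out a facet of that face nearest to $o_{i-1}$. The closed ball of radius $\alpha_i$ about $o_{i-1}$, within the affine span of the face, lies in the face and touches this facet at $o_i$. Two distinct facets cannot be tangent to the ball at the same point. Hence $o_i$ lies in the relative interior of its facet. ∎

Let $\mathcal F\neq\emptyset$ be the set of frames of $M$ with $U_\sigma\chi=\alpha$. Define $\mathcal F'$ in the same way for $M'$; it could a priori be empty.

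Each row of $U_\sigma$ is a rational vector times the square root of a rational number. Hence $\alpha_i^2\in\mathbb Q$. For $\sigma\in\mathcal F\cup\mathcal F'$, the columns of $U_\sigma$ lie in
$$L=\mathbb Q\alpha_1\times\dots\times\mathbb Q\alpha_r.$$

### 6.2. Isolating one eigenvalue

Fix $b\in L$. For large $N$, consider the word
$$y=\sqrt{N/n}\,(n\alpha+b).$$

**Lemma 12.** *For all $N$ outside a set of density zero, the flags in $\mathcal H_N$ with word $y$ are exactly the following. Choose $\sigma\in\mathcal F$, a vector $k\in\mathcal K^r$ with $U_\sigma k=b$, and indices $j(v)\in\{1,\dots,N\}$ constant on each component of the forest. Take the hyperplanes*
$$s_v\,p_{v,j(v)}=n\chi_v+k_v\tag{15}$$
*in the order $\sigma$. All these flags have sign $+1$. The same holds for $M'$.*

*Proof.* Consider a flag with word $y$ and data $(v_i,J_i)$. In computing Gram determinants we may replace each $J_i$ by the smaller of $J_i$ and its complement, since this only changes the sign of a normal.

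By (11) and (12), the $i$-th hyperplane is at distance at least $\chi_{v_i}N\sqrt{|J_i|/(2B_{v_iv_i})}$ from 0. It contains a point of norm $|y|=O(N)$. So the sizes $|J_i|$ are bounded independently of $N$.

The Gram matrix is therefore $\Gamma_0-\Gamma_1/N$, where
$$\Gamma_0=\big(B_{v_iv_j}|J_i\cap J_j|\big),\qquad\Gamma_1=\big(B_{v_iv_j}|J_i||J_j|\big)$$
belong to a finite list independent of $N$. Since $\Gamma_1$ is positive semidefinite, $\Gamma_0$ is positive definite.

By (5), $(y_1\cdots y_i)^2G_i$ is a nonzero rational square. Also $y_j^2$ equals $(N/n)\alpha_j^2$ times a rational square. Hence the polynomial
$$\Pi_i(x)=(\alpha_1\cdots\alpha_i)^2(x-1)^i\det(x\Gamma_0-\Gamma_1)_{[i]}$$
takes a rational square value at $x=N$. Here $[i]$ denotes the leading $i\times i$ block.

A nonsquare polynomial in $\mathbb Q[x]$ takes square values only on a set of integers of density zero, by Hilbert's irreducibility theorem [Se, Ch. 3]. Discard these sets for all nonsquare polynomials arising from our finite list. Then each $\Pi_i$ is a square in $\mathbb Q[x]$. So every nonzero eigenvalue of $(\Gamma_1-\Gamma_0)_{[i]}$ relative to $(\Gamma_0)_{[i]}$ has even multiplicity.

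We deduce $\Gamma_1=\Gamma_0$ by induction on $i$. If the difference vanishes on the block $[i-1]$, then on the block $[i]$ it has at most one positive and at most one negative eigenvalue, counted with multiplicity. Even multiplicity excludes both.

The equality $\Gamma_1=\Gamma_0$ says that each $J_i$ is a singleton, and that $J_i=J_j$ whenever $B_{v_iv_j}\ne0$. Independence of the normals then forces the $v_i$ to be distinct, so every node occurs. Thus the flag has the form (15) for some frame $\sigma$ and some $k\in\mathcal K^r$.

Such a flag has Gram matrix $(n/N)B^s$, and hence coordinates $\sqrt{N/n}\,U_\sigma(n\chi+k)$. It remains to solve
$$|(U_\sigma(n\chi+k))_i|=n\alpha_i+b_i\qquad(1\le i\le r).$$
Suppose $(U_\sigma\chi)_j=\alpha_j$ and $(U_\sigma k)_j=b_j$ for all $j<i$. Then $k_{v_1},\dots,k_{v_{i-1}}$ are bounded independently of $n$, and
$$(U_\sigma(n\chi+k))_i=n(U_\sigma\chi)_i+(U_\sigma)_{i,v_i}k_{v_i}+O(1).$$
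The middle term is nonnegative, and $(U_\sigma\chi)_i\ge\alpha_i>0$ by Lemma 11. For large $n$ this forces $(U_\sigma\chi)_i=\alpha_i$, and then $(U_\sigma k)_i=b_i$.

Thus $\sigma\in\mathcal F$ and $U_\sigma k=b$. The converse and the assertion about signs follow from the same coordinate formula. ∎

### 6.3. Comparing residues

On $\mathfrak g_n^r$ put
$$Q_b(X)=\sum_{\sigma\in\mathcal F}\ \sum_{k\in\mathcal K^r:\,U_\sigma k=b}\ \prod_vq_{v,k_v}(s_vX_v).$$
For each $\sigma$ there is at most one $k$, and $Q_0=|\mathcal F|$. For large $n$, let $\nu_b$ be the image of $FQ_b\,dX$ under $B/2$. This is a signed measure on $[0,\infty)$, and the estimates in Lemma 10 give $\int e^{\varepsilon\sqrt u}\,d|\nu_b|<\infty$ for some $\varepsilon>0$.

Take $N$ large, odd, and outside the exceptional sets of Lemma 12 for both $b$ and $0$. There are infinitely many such $N$.

Simultaneously permuting the coordinates at all nodes of one component preserves $g$, because the sum of the $d_v$ over that component is even. So the $N^c$ choices of indices in (15) contribute equally.

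By Lemma 10, these flags are clean. They all have Gram determinant $(n/N)^r\det B$. For $j(v)=1$, the direction space of their intersection is $\mathfrak t_n^r$, with metric given by $B^{-1}$. Lemma 10 and Lemma 8 in size $n$ now give
$$R_y(g)=\text{const}\cdot t^{-(r-c)\binom n2}\int e^{u/t}d\nu_b(u),$$
where the constant is nonzero and independent of $b$.

By (14), Lemma 9 and Proposition 7, there is a constant $\gamma_N\ne0$, independent of $b$, such that all moments of $\nu=\nu_b-\gamma_N\nu_b'$ vanish. The function $\int\cos(\xi\sqrt u)\,d\nu(u)$ is holomorphic in a strip and has zero Taylor series at 0. Therefore $\nu_b=\gamma_N\nu'_b$. The case $b=0$ shows that $\mathcal F'\ne\emptyset$.

Since $B$ is definite, $\nu_b([0,\varepsilon])/\nu_0([0,\varepsilon])$ tends to $Q_b(0)/|\mathcal F|$ as $\varepsilon\to0$. Consequently
$$Q_b(0)/|\mathcal F|=Q'_b(0)/|\mathcal F'|.\tag{16}$$
By (13), $q_{v,k}(0)$ is the coefficient of $T^k$ in $\varphi_v(T)^n$, which is a polynomial in $n$. Since (16) holds for infinitely many $n$, it is a polynomial identity in $n$. This is true for every $b\in L$.

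### 6.4. Recovering the manifold

Order $L$ lexicographically. We work in the field of Hahn series $\sum_{b\in L}c_bT^b$, with rational coefficients and well-ordered support.

For $\sigma\in\mathcal F$, the columns $\xi_v$ of $U_\sigma$ are linearly independent positive elements of $L$. Put
$$\Phi_\sigma=\prod_v\varphi_v(T^{\xi_v})=\prod_v(1-T^{2\xi_v})^{2-\delta_v}\prod_{a\in A_v}(1-T^{2\xi_v/a}).\tag{17}$$
The identities (16) say, coefficient by coefficient, that
$$\frac1{|\mathcal F|}\sum_{\sigma\in\mathcal F}\Phi_\sigma^{\,n}=\frac1{|\mathcal F'|}\sum_{\sigma'\in\mathcal F'}(\Phi'_{\sigma'})^n\qquad\text{for all }n\ge0.$$
By the Vandermonde determinant, $\Phi_\sigma=\Phi'_{\sigma'}$ for some $\sigma$ and $\sigma'$.

A finite product $\prod_{b>0}(1-T^b)^{e_b}$ determines its exponents: consider the least $b$ at which two lists of exponents differ. In (17), the negative exponents occur exactly at the vectors $2\xi_v$. The positive exponents occur exactly at the vectors $2\xi_v/a$ with $a\in A_v$. No cancellation occurs, because the $\xi_v$ are independent and $a\ge2$.

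There is therefore a bijection between the nodes of $M$ and $M'$ preserving the vectors $\xi_v$ and the sets $A_v$. The Gram matrix of the $\xi_v$ is
$$U_\sigma^{\mathsf T}U_\sigma=(B^s)^{-1}.$$
So this bijection identifies $B$ with $B'$ up to conjugation by signs. By Lemma 4, $M\cong M'$. ∎
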